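# The non-properness set of a plane polynomial map in almost optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial map of the plane of degree $d$ with $\tau$-bit integer coefficients. We compute its real and complex non-properness sets exactly, in an expected $\tilde O(d^{4+\varepsilon}+d^{3+\varepsilon}\tau)$ bit operations. The previous bounds had exponent above 19 in the real case and were $\tilde O(d^6\tau)$ in the complex case. For $\tau\ge d$, our bound matches the worst-case size of the equation of the complex set, up to $d^\varepsilon$ and logarithmic factors.

## 1. Previous and new results

Let $f=(f_1,f_2)\in\mathbb Z[x,y]^2$ have degree $d=\max\deg f_i\ge1$ and coefficients of absolute value at most $2^\tau$. For $\mathbb K\in\{\mathbb R,\mathbb C\}$, the *non-properness set* $J_{\mathbb K}(f)$ consists of all finite limits of $f$ along sequences tending to infinity in $\mathbb K^2$. We count bit operations on a random access machine, and $\tilde O$ hides logarithmic factors.

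### Previous results

Jelonek proved that, for dominant $f$, the set $J_{\mathbb C}(f)$ is empty or a curve, and he gave a resultant formula for it [J1, J2]. He also showed that $J_{\mathbb R}(f)$ is a finite union of polynomial images of $\mathbb R$ [J3]. Valette-Stasica [V] and El Hilany [E] computed the real set under additional hypotheses.

El Hilany and Tsigaridas [ET] gave the first dedicated algorithm for all dominant real maps. To my knowledge, theirs are the best worst-case bounds in the literature:

- $\tilde O(n(d^{19.11}+d^{18.11}\tau))$ for $J_{\mathbb R}(f)$, where $n$ bounds the number of edges of the Newton polygons [ET, Thm. 5.1];
- $\tilde O(d^6\tau)$ for $J_{\mathbb C}(f)$, using Jelonek's formula [ET, Thm. 2.5].

They also give a much smaller bound for generic inputs. This paper concerns the worst case.

### New results

**Theorem 1.** For every $\varepsilon>0$ there is a Las Vegas algorithm that takes any such $f$, dominant or not, uses an expected
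$$\tilde O(d^{4+\varepsilon}+d^{3+\varepsilon}\tau)$$
bit operations, and returns:

**(a)** an integer polynomial of degree at most $d$, in expanded form, whose zero set is $J_{\mathbb C}(f)$;

**(b)** nonconstant polynomial maps $\gamma_j:\mathbb R\to\mathbb R^2$ with $\sum_j\deg\gamma_j\le2d$ and $J_{\mathbb R}(f)=\bigcup_j\gamma_j(\mathbb R)$.

Each $\gamma_j$ is given as $R(\alpha,\xi)/q'(\alpha)$. Here $q\in\mathbb Q[T]$ is squarefree, $R\in\mathbb Q[T,\xi]^2$, and $\alpha$ is a real root of $q$ with an isolating interval. In particular, the algorithm decides properness over both fields.

**Theorem 2.** For all even $d\ge4$ and all $\tau\ge2$, there is a dominant $f$ such that every expanded integer polynomial with zero set $J_{\mathbb C}(f)$ occupies $\Omega(d^3\tau)$ bits.

Thus Theorem 1 is almost optimal when $\tau\ge d$. No lower bound is claimed for part (b) alone.

The real output in [ET] is a set of marked arcs of an algebraic curve. We improve the bound in that format too.

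**Theorem 3.** In an expected $\tilde O(d^{10}+d^9\tau)$ bit operations, one can decompose $J_{\mathbb C}(f)\cap\mathbb R^2$, minus finitely many points, into arcs, and mark those contained in $J_{\mathbb R}(f)$. The closure of the union of the marked arcs is $J_{\mathbb R}(f)$.

### Method and credit

We use the classical description of $J_{\mathbb K}(f)$ by Puiseux series with one free coefficient (see [C, Pe]). The new ingredients are:

- a canonical encoding of these series with only $\tilde O(d^2+d\tau)$ bits per coefficient;
- an algorithm computing this encoding modulo a prime in time $d^{2+\varepsilon}$, up to logarithmic factors.

For comparison, the full singular parts of Puiseux expansions cost $\tilde O(d^3)$ field operations [PW]. Quasi-linear time was known for truncated roots without ramification or residue extension [NRS].

We borrow Duval's substitutions [D], rational univariate representations [R], and the Kedlaya–Umans reduction of composition to multipoint evaluation [KU]. Locating clusters through higher derivatives is an idea from numerical root finding [NR]. Reconstruction in the presence of bad primes follows [BDFP].

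## 2. Discs and the non-properness set

Let $(k,\Omega)$ be $(\mathbb Q,\mathbb C)$, or $(\mathbb F_p,\overline{\mathbb F}_p)$ with $p>d$. Put $\mathcal P=\bigcup_e\Omega((u^{1/e}))$, with valuation $v(u)=1$. Polynomials of degree at most $d$ split over $\mathcal P$.

Write $[u^r]a$ for the coefficient of $u^r$ in $a$, and $\operatorname{lc}a$ for its lowest nonzero coefficient. Put $H^{[i]}=\partial_z^iH/i!$. Roots are always counted with multiplicity.

The closed and open discs with centre $a$ and *depth* $r\in\mathbb Q$ are
$$B(a,r)=\{z:v(z-a)\ge r\},\qquad B^\circ(a,r)=\{z:v(z-a)>r\}.$$
Any point of a disc is a centre, and discs that meet are nested.

For $B=B(a,r)$ and $H=c\prod_i(z-z_i)$, define $v_B(H)$ and the nonzero *initial form* $H_{a,r}\in\Omega[\xi]$ by
$$H(a+u^r\xi)=u^{v_B(H)}\bigl(H_{a,r}(\xi)+\text{terms of positive order}\bigr).$$
Multiplying the linear factors gives
$$v_B(H)=v(c)+\sum_i\min(r,v(z_i-a)),\qquad H_{a,r}=\text{const}\cdot\prod_{z_i\in B}\bigl(\xi-[u^r](z_i-a)\bigr).\tag{1}$$
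Thus $\deg H_{a,r}$ counts the roots in $B$. The multiplicity of $\eta$ in $H_{a,r}$ counts the roots in $B^\circ(a+\eta u^r,r)$. Also $v_B(H)=\min_{z\in B}v(H(z))$.

### $F$-discs

Put $N=2d$. Call $F\in k[u,z]$ *admissible* if $\deg_uF\le N$ and $F=cz^d+uF_0$, with $c\in k^*$ and $\deg_zF_0<d$. Its roots $z_i$ have positive valuation.

By (1), the function $r\mapsto v_{B(z_i,r)}(F)$ is continuous and strictly increasing, and it vanishes at $0$. It equals $N$ at a unique rational $r\in(0,N]$. Call that disc $B(z_i,r)$ an *$F$-disc*. Equivalently, an $F$-disc is a closed disc $D$ containing a root and satisfying $v_D(F)=N$.

Distinct $F$-discs are disjoint, since nested ones share a root. Their union is
$$\{z:v(F(z))\ge N\}.\tag{2}$$
Indeed, if $z$ is not a root and $z_i$ is a nearest root, then $v(F(z))=v_{B(z_i,v(z-z_i))}(F)$.

For a closed disc $B$ containing roots of $F$, write $r_B$ for its depth, $n_B$ for the number of these roots, and $b_B\in B$ for their mean. For an $F$-disc $D$, call $n_D$ its *weight* and put $P_D=F_{b_D,r_D}$.

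Let $G$ be a second admissible polynomial. An $F$-disc $D$ is *shared* if it is also a $G$-disc. In that case put
$$Q_D=G_{b_D,r_D},\qquad \gamma_D=(P_D,Q_D).$$
Call $(F,G)$ *balanced* if, whenever an $F$-disc meets a $G$-disc, the two are equal and have equal weights. Finally, define
$$A(X,Y)=\operatorname{lc}\operatorname{Res}_z(F-Xu^N,\;G-Yu^N)\in k[X,Y].$$

**Lemma 1.** The pair is balanced if and only if $\deg_XA=\deg_YA=\deg A$. In that case $\deg A=\sum_{D\text{ shared}}n_D$, and $A$ is a constant multiple of
$$A^*=\prod_{D\text{ shared}}\ \prod_{P_D(\xi)=X}(Y-Q_D(\xi)).\tag{3}$$

*Proof.* Extend $\Omega$ to an algebraic closure of $\Omega(X,Y)$. On an $F$-disc $D$, the initial form of $F-Xu^N$ is $P_D-X$. So the $d$ roots of $F-Xu^N$ have the form $b_D+\xi u^{r_D}+(\text{higher terms})$, with $P_D(\xi)=X$. The same holds for $G-Yu^N$.

Up to a constant, $A$ is the product of the lowest coefficients of the differences between these two families of roots. Let $D$ be an $F$-disc of weight $n$, and $E$ a $G$-disc of weight $m$. Up to a nonzero constant, the pair contributes:

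- $1$, if the discs are disjoint;
- $(X-c)^m$ for a constant $c$, if $E\subsetneq D$;
- $(Y-c)^n$ for a constant $c$, if $D\subsetneq E$;
- $\operatorname{Res}_\xi(P_D-X,Q_D-Y)$, if $D=E$.

The last factor is proportional to the inner product in (3). Its degrees in $X$ and $Y$ are $m$ and $n$. Its total degree is $\max(m,n)$: if $m\le n$, each $Q_D(\xi)$ has a pole of order $m/n\le1$ at $X=\infty$, and the other case is symmetric.

All three degrees are additive, and partial degrees never exceed total degree. So the three degrees agree for $A$ exactly when they agree for every factor. ∎

### Application to maps

Let $P,Q\in\mathbb Z[x,y]$ have degree $d$ and both contain $y^d$. Then
$$F=u^NP(u^{-1},u^{-2}z),\qquad G=u^NQ(u^{-1},u^{-2}z)\tag{4}$$
are admissible. Let $J^+$ and $J^-$ be the sets of finite limits of $(P,Q)$ along real sequences with $x\to+\infty$ and $x\to-\infty$, respectively. Call a disc *real* if coefficientwise complex conjugation preserves it.

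**Lemma 2.** If $(F,G)$ is balanced, then
$$J_{\mathbb C}(P,Q)=\bigcup_{D\text{ shared}}\gamma_D(\mathbb C)=\{A^*=0\},\qquad J^+=\bigcup_{D\text{ shared, real}}\gamma_D(\mathbb R).$$
Moreover $J_{\mathbb R}(P,Q)=J^+\cup J^-$, and $J^-$ is obtained in the same way from the balanced pair $F(-u,z),G(-u,z)$.

*Proof.* Let $D$ be shared, and let $b$ be $b_D$ truncated after exponent $r_D$. Along
$$x=u^{-1},\qquad y=u^{-2}(b+\xi u^{r_D}),\qquad u\to0^+,$$
the map tends to $\gamma_D(\xi)$. If $D$ is real, conjugation permutes its roots, so $b$ is real. This proves both inclusions $\supseteq$.

Conversely, suppose $(P,Q)\to\pi$ along a sequence tending to infinity. Since $P$ contains $y^d$, we have $u=1/x\to0$. Admissibility then gives $z=y/x^2\to0$. Apply the curve selection lemma at $(0,0,\pi)$ to
$$\{(u,z,X,Y):u\ne0,\ F=Xu^N,\ G=Yu^N\}.$$
For $J^+$, use only the real points with $u>0$. Expressing the arc parameter as a Puiseux series in $u$ gives $z\in\mathcal P$ with
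$$(F(z),G(z))=u^N(\pi+\text{terms of positive order}).$$
By (2) and balance, $z$ lies in a shared disc $D$, and $\pi=\gamma_D([u^{r_D}](z-b_D))$. In the real case $z$ is real. Hence $D$ meets its conjugate and equals it, and the argument of $\gamma_D$ is real.

The equation $A^*=0$ follows from (3). Finally, replacing $x$ by $-x$ replaces $u$ by $-u$ in $F$ and $G$. This changes $A$ by at most a sign, so it preserves balance. ∎

The equation $A^*$ does not determine the real set. For example, $(y^2+1,\,x(y^2+1))$ and $(y,xy)$ have the same complex non-properness set, but only the first is proper over $\mathbb R$. We therefore need to distinguish conjugate discs.

## 3. A canonical encoding

A *cluster* is an open disc $U=B^\circ(a,\rho)$, with $\rho\ge0$, that contains a root of $F$ and satisfies $v_{B(a,\rho)}(F)<N$. It contains the $F$-disc of each of its roots.

Suppose $U$ contains $n$ roots. A closed disc $B\subset U$ is *heavy* if $n_B>n/2$ and $v_B(F)\le N$. Heavy discs exist: take a depth slightly above $\rho$. Any two share a root, so they form a chain. By (1) this chain has a smallest member $C$, the *core* of $U$.

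The *children* of $U$ are the discs $B^\circ(b_C+cu^r,r)$, where $c$ is a root of $F_{b_C,r}$ and one of the following holds:

- $\rho<r<r_C$ and $c\ne0$;
- $r=r_C$ and $C$ is not an $F$-disc.

The *label* of this child is $(r,c)$.

In both cases $v_{B(b_C,r)}(F)<N$, so each child is a cluster. The children are pairwise disjoint. They contain all roots of $U$, except those in $C$ when $C$ is an $F$-disc.

**Each child contains at most $n/2$ roots.** A child with $r<r_C$ is disjoint from $C$. A child with $r=r_C$ and more than $n/2$ roots would contain a heavy disc smaller than $C$.

Starting from $B^\circ(0,0)$, we get a tree of height at most $\log_2d$. Every $F$-disc $D$ is the core of exactly one cluster in it. Let $(r_1,c_1),\dots,(r_\ell,c_\ell)$ be the labels on the path to that cluster. They determine $D$.

Fix an integer $\nu$, and define
$$\operatorname{type}(D)=(r_1,\dots,r_\ell;\,r_D,n_D),\qquad \theta_D=\sum_{i=1}^{\ell}\nu^{i-1}c_i.$$
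Write $D\in\kappa$ if $D$ is shared and has type $\kappa$. For each type that occurs, put
$$q_\kappa(T)=\prod_{D\in\kappa}(T-\theta_D),\qquad R_\kappa(T,\xi)=\sum_{D\in\kappa}\gamma_D(\xi)\frac{q_\kappa(T)}{T-\theta_D}.\tag{5}$$
The *table* of a balanced pair consists of $A^*$ and all triples $(\kappa,q_\kappa,R_\kappa)$. Since $\sum n_D\le d$, the polynomials in (5) have $O(d)$ coefficients in total.

The construction commutes with automorphisms of $\Omega$ acting on coefficients. Hence the table is defined over $k$. If $k=\mathbb Q$ and $q_\kappa$ is squarefree, it also follows that, for $D\in\kappa$,
$$\gamma_D=R_\kappa(\theta_D,\xi)/q_\kappa'(\theta_D),\qquad D\text{ is real}\iff\theta_D\in\mathbb R.\tag{6}$$

Two distinct discs of the same type have equal $\theta$ for fewer than $d$ values of $\nu$. So, in characteristic zero, all $q_\kappa$ are squarefree except for at most $d^3/2$ values of $\nu$.

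## 4. Heights and reduction modulo primes

In this section $F,G\in\mathbb Z[u,z]$ are admissible and $1\le\nu\le4d^3$. Choose $\sigma\ge d\log_2(2d)$ with $\|F\|_1,\|G\|_1\le2^\sigma$. We use the standard bound
$$\|\operatorname{Res}_z(H_1,H_2)\|_1\le\|H_1\|_1^{\deg_zH_2}\,\|H_2\|_1^{\deg_zH_1}.\tag{7}$$
It shows that the coefficients of $A$ have $O(d\sigma)$ bits.

Let $h$ be the absolute logarithmic Weil height. The height of a polynomial or tuple with coefficients $a_1,a_2,\dots$ means $h(1:a_1:a_2:\cdots)$. It is at most $\sum h(a_i)$. We use three standard estimates:

- The heights of the roots of a nonzero $g\in\mathbb Z[T]$ sum to at most $\log\|g\|_1$.
- The mean of $a_1,\dots,a_m$ has height at most $\sum h(a_i)+2\log m$.
- If $\deg g\le n$ and $n\ge1$, then $h(g(\xi+a))\le h(g)+nh(a)+O(n)$.

**Lemma 3.** If $(F,G)$ is balanced, then $h(q_\kappa,R_\kappa)=O(d\sigma\log 2d)$ for every $\kappa$.

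*Proof.* Let $0\ne E\in\mathbb Z[u,T]$ and fix $r$. The lowest coefficients of the roots of $E$ of valuation $r$ are the nonzero roots of $E_{0,r}$. The nonzero coefficients of $E_{0,r}$ are among those of $E$. Thus these heights sum to at most $\log\|E\|_1$.

Apply this to $\operatorname{Res}_z(F(z),F(z+T))$ and to $\operatorname{Res}_z(F,T-H)$, where $H$ is some $F^{[m]}$ or $G^{[m]}$. By (7), for each fixed $r$ and $H$,
$$\sum_{v(z_i-z_j)\ge r}h\bigl([u^r](z_i-z_j)\bigr)=O(d\sigma),\qquad \sum_{v(H(z_i))\ge r}h\bigl([u^r]H(z_i)\bigr)=O(d\sigma).\tag{8}$$

Fix $\kappa=(r_1,\dots,r_\ell;r,n)$, and choose one root $z_i$ in each $D\in\kappa$. The $l$-th label of $D$ is $c_l=[u^{r_l}](z_i-b_C)$, where $C$ is the relevant core. It is the mean of the numbers $[u^{r_l}](z_i-z_j)$ for $z_j\in C$. All these differences have valuation at least $r_l$, and different discs use different ordered pairs $(i,j)$. So (8) gives $\sum_{D\in\kappa}h(c_l)=O(d\sigma)$. Since $\ell\le\log_2d$,
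$$\sum_{D\in\kappa}h(\theta_D)=O(d\sigma\log2d).$$

For every root $z_i\in D\in\kappa$, put $\xi_i=[u^r](z_i-b_D)$. The same argument gives $\sum_i h(\xi_i)=O(d\sigma)$.

The coefficients of $\gamma_D(\xi+\xi_i)$ are $[u^{N-mr}]F^{[m]}(z_i)$ and $[u^{N-mr}]G^{[m]}(z_i)$, for $0\le m\le n$. These series have valuation at least $N-mr$, so (8) applies to them. Moreover,
$$h(\gamma_D)\le h(\gamma_D(\xi+\xi_i))+nh(\xi_i)+O(n).$$
Average over the $n$ roots in $D$, and then sum over $D$:
$$\sum_{D\in\kappa}h(\gamma_D)\le\frac{2(n+1)}n\,O(d\sigma)+\sum_ih(\xi_i)+O(d)=O(d\sigma).$$

At each place, the coefficients in (5) are bounded by $\prod_D\max(1,|\theta_D|)\max(1,\|\gamma_D\|_\infty)$, with an extra factor $d2^d$ at archimedean places. Summing logarithms proves the lemma. ∎

Now assume that $F$ is squarefree. Let $\Delta$ be the product of the following nonzero integers:

- the coefficients of $z^d$ in $F$ and $G$;
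- $\operatorname{lc}\operatorname{Res}_z(F,F_z)$;
- three coefficients of $A$, at monomials attaining $\deg A$, $\deg_XA$ and $\deg_YA$.

By (7), $\log|\Delta|=O(d\sigma)$.

We use the following theorem of Dwork and Robba [DR], in the form used in [PR]. *If $p>d$ divides neither the coefficient of $z^d$ in $F$ nor $\operatorname{lc}\operatorname{Res}_z(F,F_z)$, then all Puiseux coefficients of the roots of $F$ are integral at the places above $p$.*

This also follows from Abhyankar's lemma [SGA1, XIII, §5]. Let $\Lambda$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. Then $F$ defines a finite étale cover of $\operatorname{Spec}\Lambda[[u]][1/u]$. It is tame along $u=0$, whose generic point has characteristic zero, so it splits after adjoining a root of $u$.

**Lemma 4.** Let $p>d$ with $p\nmid\Delta$. The reduced pair $(\bar F,\bar G)$ is balanced if and only if $(F,G)$ is. In that case, its table is the reduction of the table of $(F,G)$.

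*Proof.* The polynomial $A$ of the reduced pair is $A\bmod p$, and it has the same three degrees. Lemma 1 gives the first assertion and the assertion about $A^*$.

Fix a place above $p$. The roots $z_i$ reduce coefficientwise to the roots $\bar z_i$ of $\bar F$. The numbers $\operatorname{lc}(z_i-z_j)$, for $i\ne j$, are integral and their product is a unit. So each is a unit, and
$$v(\bar z_i-\bar z_j)=v(z_i-z_j).$$
By (1), these valuations determine the depths and root sets of all $F$-discs, cores and children. Hence the two trees correspond, with the same types. Since $p>d$, means commute with reduction, and so do the labels and the $P_D$.

Suppose the pairs are balanced and $D$ is shared. Reducing $G(b_D+u^{r_D}\xi)$ shows that $v_{\bar D}(\bar G)\ge N$. By (2) and balance, $\bar D$ is shared, and $Q_{\bar D}$ is the reduction of $Q_D$. In both characteristics the shared weights sum to $\deg A$, so no additional shared discs appear. ∎

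## 5. Computing the table modulo a prime

**Proposition 5.** For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Given an admissible pair over $\mathbb F_p$ with $p>C_\varepsilon d^3$, one can decide whether it is balanced, and if so compute its table, by a Las Vegas algorithm using an expected $d^{2+\varepsilon}(\log p)^{O(1)}$ bit operations.

Squarefreeness is not required here. In this section we suppress factors $(\log p)^{O(1)}$ and decrease $\varepsilon$ as needed.

A *triangular algebra* is $\mathbb F_p[Z_1,\dots,Z_j]/(T_1,\dots,T_j)$, where $T_i\in\mathbb F_p[Z_1,\dots,Z_i]$ is monic in $Z_i$. For $j\le3$, multiplication takes quasi-linear time. Besides fast polynomial arithmetic, we use three known results.

- **(T1)** For fixed $m$, a polynomial in $m$ variables over $\mathbb F_p$, with partial degrees below $b$, can be evaluated at $S$ points in time $O((b^m+S)^{1+\varepsilon})$ [KU].
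- **(T2)** In a reduced triangular algebra with two variables and dimension $\delta<p$, each of the following takes time $O(\delta^{1+\varepsilon})$: computing a characteristic polynomial, evaluating a univariate polynomial of degree below $\delta$, and expressing an element as a polynomial in a generator [PS, §§1.2, 2.1].
- **(T3)** A polynomial of degree $n$ over $\mathbb F_{p^\phi}$ can be factored in expected time $\tilde O((n\phi)^2)$ [GS].

### 5.1 Simultaneous evaluation

**Lemma 6.** Let $\mathcal A_i$ be triangular algebras in three variables, of total dimension $O(d^2)$, and let $\alpha_i,\beta_i\in\mathcal A_i$. All values $F(\alpha_i,\beta_i)$ can be computed in time $O(d^{2+\varepsilon})$.

*Proof.* Fix a large constant $m$, and put $b=\lceil(N+1)^{1/m}\rceil$. Writing exponents in base $b$ gives
$$F(u,z)=\hat F(u,u^b,\dots,u^{b^{m-1}},z,z^b,\dots,z^{b^{m-1}}).$$
The polynomial $\hat F$ has partial degrees below $b$, and $b^{2m}=O(d^2)$.

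In each $\mathcal A_i$, compute these $2m$ powers of $\alpha_i,\beta_i$, and regard their normal forms as polynomials in $Z_1,Z_2,Z_3$. Their substitution into $\hat F$ has degree below $2mb\deg_{Z_j}T_j$ in $Z_j$. It is therefore determined by its values on a grid of $(2mb)^3\dim\mathcal A_i$ points. The hypothesis on $p$ ensures that this grid exists.

Evaluate the normal forms on their grids. Then evaluate $\hat F$ at all resulting $O(d^{2+3/m})$ points by one application of (T1). Finally, interpolate and reduce in each algebra. Every step other than (T1) is quasi-linear in the grid sizes. Taking $m$ large proves the claim. ∎

### 5.2 Finding a point in a core

Let $K/\mathbb F_p$ be finite, let $\mathcal O=K[[t]]$, and fix a precision $M$. In this subsection discs and initial forms refer to $t$, with $v(t)=1$. All polynomials whose roots are considered have degree at most $d$. A monic $W\in\mathcal O[w]$ of degree $n$ is *distinguished* if $W\equiv w^n\pmod t$.

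**Hensel lifting.** Suppose $H\in\mathcal O[w]$ reduces modulo $t$ to a polynomial vanishing to order exactly $n$ at $0$. Then $H$ has a unique distinguished factor $W$ of degree $n$. Its cofactor has valuation zero throughout $B^\circ(0,0)$.

We can compute $W\bmod t^M$ using $O(\log M)$ remainders $H\bmod(t^M,W_i^2)$ and $\tilde O(nM)$ further operations in $K$. Start with $W_0=w^n$. If division gives $H=W_iS+E$ with $t^s\mid E$, put
$$\delta=ES^{-1}\bmod W_i,\qquad W_{i+1}=W_i+\delta.$$
The given remainder determines $E$ and $S\bmod W_i$. The latter is a unit in the local ring $\mathcal O[w]/(t^M,W_i)$ and is inverted by Newton iteration. Writing $E=\delta S+W_iV$, we have $t^s\mid\delta,V$ and $H=W_{i+1}(S+V)-\delta V$. So the precision doubles.

**Jets.** Let $H\in\mathcal O[z]$, $a\in t\mathcal O$ and $\rho\ge0$. Suppose $U=B^\circ(a,\rho)$ contains $n\ge1$ roots. Consider the *jet*
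$$H(a+w)\bmod(t^M,w^{n+1}).$$
For $r>\rho$ we have $\deg H_{a,r}\le n$. Hence the Newton polygon of the jet tells us whether $v_{B(a,r)}(H)<M$. When this holds, the jet determines both that value and $H_{a,r}$.

We now define two mutually recursive procedures.

**Descend$(H,a,\rho,n)$.** Use the jet to look for $r>\rho$ and $c\ne0$ such that
$$\omega:=v_{B(a,r)}(H)<M,\qquad V:=B^\circ(a+ct^r,r)\ \text{ contains }n'>n/2\text{ roots}.$$
There is at most one such pair, and squarefree decomposition of the initial forms finds it. Uniqueness forces $c\in K$. It also forces $r\in\mathbb Z$: if $r$ has denominator $e'$, the nonzero roots of $H_{a,r}$ are permuted by the $e'$-th roots of unity, and $e'\le n<p$.

If no pair exists, return $a$. Otherwise let $W$ be the distinguished factor of $t^{-\omega}H(a+t^r(c+w))$, truncated modulo $t^M$. It has degree $n'$. Return
$$a+t^r\bigl(c+\operatorname{Centre}(W,\;n'-\lfloor n/2\rfloor-1)\bigr)\bmod t^M.$$

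**Centre$(W,j)$**, where $W$ is distinguished of degree $n>2j\ge0$. Let $W_1$ be the monic scalar multiple of $W^{[n-2j-1]}$. It is distinguished of degree $2j+1$. If $j=0$, return its root. Otherwise compute $a=\operatorname{Centre}(W_1,\lfloor j/2\rfloor)$ and return $\operatorname{Descend}(W_1,a,0,2j+1)$.

**Lemma 7.**

1. Descend returns a point of $U\cap t\mathcal O$ lying in every closed disc $C\subset U$ that contains more than $n/2$ roots of $H$ and has $v_C(H)<M$.
2. Centre returns a point of $t\mathcal O$ lying in every closed disc $C\subset B^\circ(0,0)$ that contains at least $n-j$ roots of $W$ and has $v_C(W)<M$. It uses $\tilde O((j+1)M)$ operations in $K$.

*Proof.* We first prove part 1, assuming that its call to Centre is correct. That call is valid because $n/2<n'\le n$.

Let $C$ be as in part 1. If $a\notin C$, all points of $C-a$ have the same lowest term $ct^r$. This pair qualifies, since $C\subset V\subset B(a,r)$. So returning $a$ is correct when no pair exists.

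Suppose a pair exists. Since $r\le\omega<M$, the returned point lies in $V$. The discs $C$ and $V$ share a root, so they are nested. If $V\subset C$, we are done.

If $C\subset V$, pass to the coordinate $w$. The exact distinguished factor has at least $\lfloor n/2\rfloor+1$ roots in $C$, and its valuation there is $v_C(H)-\omega<M$. Truncation modulo $t^M$ preserves this valuation and the initial form, and hence the root count. Centre therefore finds a point of $C$. The final truncation is harmless because, in the original coordinate, $r_C\le v_C(H)<M$.

We prove part 2 by induction on $j$. Differentiate the initial form of $W$ on $C$ exactly $n-2j-1$ times. Since $p>n$, this shows that $C$ contains at least $j+1$ roots of $W_1$, and that $v_C(W_1)\le v_C(W)<M$. This settles $j=0$. For $j>0$, it shows that $C$ is a disc to which part 1 applies.

It remains to bound the parameter of the inner call to Centre. If Descend finds a disc $V$, then
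$$n'\le2j-\lfloor j/2\rfloor.$$
Otherwise, for small rational $\eta>0$, the disc $B(a+ct^r,r+\eta)$ would contain at least $2j+1-\lfloor j/2\rfloor$ roots of $W_1$, and $W_1$ would have valuation below $M$ on it. By induction it would contain $a$, contradicting $c\ne0$.

The inner parameter is therefore at most $j-1-\lfloor j/2\rfloor$, which completes the induction. The two recursive parameters are each at most $j/2$, and they sum to at most $j-1$. The remaining work consists of Taylor shifts, squarefree decompositions and Hensel lifting, in degree $O(j)$ and precision $2M$. This gives the stated cost. ∎

### 5.3 Traversing the tree

Conjugate clusters are handled together. A *chart* is a tuple $(K,\lambda,e,a,\rho,n)$, with $K/\mathbb F_p$ finite, $\lambda\in K^*$, $a\in tK[t]$ and $\deg a\le eN$. It represents the substitution $u=\lambda t^e$ and the disc $B^\circ(a,\rho)$. Put $\phi=[K:\mathbb F_p]$.

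A *realization* is an embedding $\iota:K\to\Omega$ together with $\beta\in\Omega$ satisfying $\iota(\lambda)\beta^e=1$. It sends $t$ to $\beta u^{1/e}$. It extends to an isomorphism of Puiseux fields that divides valuations by $e$. Our ramification indices will be prime to $p$, so a chart has $e\phi$ realizations.

We maintain the following invariant. *At each level, the realizations of the charts correspond bijectively to the clusters of that level, and $n$ is the number of roots in the corresponding cluster.* Thus, at each level,
$$\sum_{\text{charts}}e\phi n\le d.\tag{9}$$

Start with $(\mathbb F_p,1,1,0,0,d)$. In each chart put $H=F(\lambda t^e,z)$ and $M=eN+1$, and measure depths with $v(t)=1$.

**Step 1: locate the core.** Replace $a$ by $\operatorname{Descend}(H,a,\rho,n)$. By Lemma 7, the new $a$ lies in the core $C$. Its jet determines $r_C$, the largest $r$ for which $B(a,r)$ is heavy.

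Let $\eta\in K$ be the mean of the roots of $H_{a,r_C}$. It is zero if $r_C\notin\mathbb Z$, since the coefficient just below the leading one then vanishes. Replace $a$ by $a+\eta t^{r_C}$ and recompute the jet. Now $v(a-b_C)>r_C$, so $a$ can replace $b_C$ in the definitions of the children, their labels and $\gamma_C$. If $v_C(H)=eN$, record that $C$ is an $F$-disc.

**Step 2: construct the children.** A child with label $c=0$ keeps $K,\lambda,e,a$. Its depth is $r_C$, and its root count is the multiplicity of $0$ in $H_{a,r_C}$.

For children with $c\ne0$ at depth $r=g/e'$, in lowest terms, write
$$H_{a,r}=\xi^i\Phi(\xi^{e'}),\qquad\Phi(0)\ne0.$$
Here $e'\le n<p$. Choose integers $\alpha,\alpha'$ with $\alpha e'-\alpha'g=1$. For each irreducible factor $\psi$ of $\Phi$, of multiplicity $n_1$, adjoin a root $\zeta$ and substitute $t=\zeta^{\alpha'}t_1^{e'}$. Create the chart
$$\bigl(K(\zeta),\ \lambda\zeta^{\alpha'e},\ ee',\ a(\zeta^{\alpha'}t_1^{e'})+\zeta^\alpha t_1^g,\ g,\ n_1\bigr).$$

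Each old realization has $e'\deg\psi$ extensions. The added monomial satisfies $(\zeta^\alpha t_1^g)^{e'}=\zeta t^g$. Since $\gcd(g,e')=1$, its images run exactly once through the monomials $ct^r$ with $\psi(c^{e'})=0$. This proves the invariant.

Along each path we store the depths and the added monomials (zero when $c=0$), rewriting them after each substitution. The values of these monomials at $t=\beta$ are the labels $c_i$.

**Cost.** Step 1 accesses $F$ only through $O(\log 2d)$ jets and Hensel remainders. Each is obtained by evaluating $F$ in an algebra
$$K[t,w]/(t^M,w^{n+1})\quad\text{or}\quad K[t,w]/(t^{2M},W_i^2).$$
Precision $2M$ allows the division by $t^\omega$. By (9), these algebras have total dimension $O(d^2)$ over all charts of a level. Run those charts in step, applying Lemma 6 once per round.

The calls to Centre and the other arithmetic cost $\tilde O(\sum\phi nM)=\tilde O(d^2)$ per level. Factoring also costs $\tilde O(d^2)$, by (T3) and (9).

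We give each new field a univariate presentation by choosing a random generator and using (T2). A random element generates with probability at least $1/2$, and this is checked by testing its characteristic polynomial for squarefreeness. For a new chart with parameters $e_1,\phi_1$, converting the stored coefficients costs $O(de_1\phi_1^{1+\varepsilon})$. By (9), these costs sum to $O(d^{2+\varepsilon})$.

There are $O(\log2d)$ levels, so the traversal has the required cost.

### 5.4 Testing balance and forming the table

Consider a chart whose core is an $F$-disc $D$, with depth $r$ and weight $m$. Let $F_i,G_i$, for $i\le m$, be the coefficients of $w^i$ in $F(\lambda t^e,a+w)$ and $G(\lambda t^e,a+w)$. Compute them modulo $t^M$ by Lemma 6, and test whether
$$v(G_0)<eN\quad\text{or}\quad v(G_m)+mr=eN.\tag{10}$$
Repeat the traversal and the tests with $F$ and $G$ exchanged.

*The pair is balanced exactly when all tests pass.* Suppose it is balanced and $v(G_0)\ge eN$. Then $a$ lies in a $G$-disc, which must be $D$ with weight $m$. So (10) holds.

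Conversely, suppose all tests pass and an $F$-disc $D$ meets a $G$-disc $E$. By symmetry, assume $D\subseteq E$. Then $G$ has valuation at least $eN$ on $D$, so the second alternative of (10) holds. Thus this valuation is exactly $eN$, and $D$ contains at least $m$ roots of $G$. Hence $D=E$. The test for $E$ gives the reverse inequality between the weights.

Now assume balance. The shared discs are those with $v(G_0)\ge eN$. For their charts put
$$(\hat P,\hat Q)=\sum_{i\le m}\xi^i\,[t^{eN-ir}](F_i,G_i),$$
where coefficients at nonintegral exponents are zero. The coefficient of $\xi^i$ in $\gamma_D$ is that of $(\hat P,\hat Q)$ multiplied by $\beta^{eN-ir}$.

Thus $\theta_D$ and the coefficients of $\gamma_D$ are given by known elements of $\mathcal E=K[\beta]/(\beta^e-\lambda^{-1})$. The homomorphisms $\chi:\mathcal E\to\Omega$ are exactly the realizations. For $g,\theta\in\mathcal E$,
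$$\sum_\chi\frac{\chi(g)}{T-\chi(\theta)}=\sum_{j\ge0}\operatorname{Tr}(g\theta^j)T^{-j-1}.$$
The characteristic polynomial of $\theta$ and the first $e\phi$ traces give the denominator and numerator of this fraction. Doing this for the $2m+2$ coefficients of $\gamma_D$ costs $\tilde O(m(e\phi)^2)$. Add the fractions from charts of equal type, without cancellation, to obtain (5). Since $\sum e\phi m\le d$, the total is $\tilde O(d^2)$.

Finally, $\gamma_D(\xi)=\lambda^{-N}(\hat P,\hat Q)(\beta^{-r}\xi)$ for any choice of the fractional power, and rescaling $\xi$ does not change (3). So, for $X_0\in\mathbb F_p$, the chart contributes to $A^*(X_0,Y)$ the $e$-th power of the characteristic polynomial over $\mathbb F_p$ of $\lambda^{-N}\hat Q$ in
$$K[\xi]/(\lambda^{-N}\hat P-X_0).$$
All these algebras are reduced, except at fewer than $d$ values of $X_0$. Use gcds to select $d+1$ good values among $0,\dots,2d$. Each value costs $O(d^{1+\varepsilon})$ by (T2), and interpolation gives $A^*$. This proves Proposition 5. ∎

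## 6. Proof of Theorem 1

**Normalization.** Choose $a\in\{0,\dots,d\}$ such that the degree-$d$ parts of $f_1,f_2$ do not both vanish at $(a,1)$. Substitute $x+ay$ for $x$. This leaves both non-properness sets unchanged.

Choose $\mu_1,\mu_2\in\{1,\dots,20d\}$ and $\nu\in\{1,\dots,4d^3\}$ uniformly at random, and put
$$P=f_1+\mu_1f_2-\mu_0,\qquad Q=f_1+\mu_2f_2.$$
Restart if $\mu_1=\mu_2$ or if either polynomial lacks $y^d$. Choose $\mu_0\in\{0,\dots,d-1\}$ so that $P(1,y)$ is squarefree. This is possible because a polynomial of degree $d$ has at most $d-1$ critical values.

Form $F,G$ by (4). Then $F$ is squarefree, and we can take $\sigma=O(\tau+d\log2d)$. These steps cost $\tilde O(d^3\sigma)$.

**Probability of success.** Define $A_0$ like $A$, but from $f_1,f_2$ and using the Sylvester determinant with formal degrees $(d,d)$. Row operations give
$$A(X_1+\mu_1X_2-\mu_0,\;X_1+\mu_2X_2)=(\mu_2-\mu_1)^dA_0(X_1,X_2).$$
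So $A_0$ is nonzero, and it has degree at most $2d$. By Lemma 1, the pair is balanced if the top homogeneous part of $A_0$ vanishes at neither $(-\mu_1,1)$ nor $(-\mu_2,1)$.

Including the condition on $y^d$, each $\mu_i$ has at most $2d+1$ bad values. The choice of $\mu_1,\mu_2$ therefore fails with probability at most $(4d+3)/(20d)\le7/20$. By Section 3, the probability that $\nu$ fails for $(F,G)$ or for $(F(-u,z),G(-u,z))$ is at most $1/4$. Every failure is detected below, so the expected number of restarts is bounded.

**Modular computation.** We treat both pairs as follows. Section 4 provides an integer $L=O(d\sigma\log2d)$ bounding the bit lengths of $\Delta$ and of all numerators and denominators in the table.

Choose $Z=\tilde O(d^3\sigma)$, with $Z>\max(2,C_\varepsilon d^3)$, such that $(Z,2Z]$ contains $10L$ primes. Find them by sieving. Apply Proposition 5 at each prime, reporting failure if a coefficient of $z^d$ vanishes. Including the reduction of the input, this costs $\tilde O(d^{2+\varepsilon}L)$.

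At most $L$ of these primes divide $\Delta$. By Lemma 4, a majority vote therefore decides balance with certainty. If the pair is not balanced, restart. Otherwise, a majority vote also gives the types and their cardinalities. At primes that disagree with this information, set all residues to zero.

**Reconstruction.** Let $a/b$ be a coefficient of the table, in lowest terms. Chinese remaindering gives a residue $c$ modulo the product $\Pi$ of the primes. Let $E$ be the product of those primes dividing $\Delta$. The lattice
$$\{(a',b')\in\mathbb Z^2:a'\equiv cb'\pmod\Pi\}$$
has determinant $\Pi$ and contains $(Ea,Eb)$. Moreover,
$$\|(Ea,Eb)\|^2\le(2Z)^{2L}\,2^{2L+1}<Z^{10L}\le\Pi.$$
The determinant of this vector with a shortest nonzero lattice vector is divisible by $\Pi$ and has absolute value below $\Pi$. Hence it is zero, and a shortest vector reveals $a/b$.

A shortest vector of a planar integer lattice can be found in quasi-linear time [Y]. The table has $O(d^2)$ coefficients, so reconstruction costs $\tilde O(d^2L)$.

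**Output.** Test the $q_\kappa$ for squarefreeness, and restart if a test fails. Otherwise isolate their real roots. For degree $m$ and bitsize $L$, both tasks cost $\tilde O(m^3+m^2L)$ [MSW]. The degrees sum to at most $d$ for each pair, so the total is $\tilde O(d^3\sigma)$.

Lemma 2 and (6) now give both outputs for $(P,Q)$. Each of the two pairs contributes parametrizations of total degree at most $d$.

Finally, undo the affine change in the target and clear denominators. For $A^*$ this uses scalings and $O(d)$ univariate Taylor shifts, and costs $\tilde O(d^2L)$. The total expected cost is $\tilde O(d^{3+\varepsilon}\sigma)$, and the output is always correct. ∎

## 7. Proof of Theorem 2

Write $d=2m$ and $S=2^{\tau-1}$. Put
$$g=\bigl((xy)^m+x,\ (xy)^{m-1}\bigr).$$
If $g$ stays bounded along a sequence tending to infinity, then $xy$ and $x$ stay bounded. Hence $|y|\to\infty$ and $x\to0$. Conversely, we may keep $xy=\xi$ while $x\to0$. Therefore $J_{\mathbb C}(g)=\{(\xi^m,\xi^{m-1}):\xi\in\mathbb C\}$. The Jacobian of $g$ is not identically zero, so $g$ is dominant.

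Define $f_2=g_1-Sg_2-S$ and $f_1=g_2-f_2$. This map is dominant, has degree $d$, and has coefficients of absolute value at most $2^\tau$. With
$$\ell_1=SX+(S+1)Y+S,\qquad\ell_2=X+Y,$$
we have $\ell_i(f)=g_i$. So $J_{\mathbb C}(f)$ is defined by $E=\ell_2^m-\ell_1^{m-1}$.

The polynomial $E$ is primitive, and it is irreducible over $\mathbb C$ because $\gcd(m,m-1)=1$. Any integer polynomial with the same zero set is therefore $cE^j$, with $c\in\mathbb Z\setminus\{0\}$ and $j\ge1$.

Its terms of degree below $m$ are those of $\pm c\,\ell_1^{j(m-1)}$. There are $m(m+1)/2$ such terms, and each coefficient has absolute value at least $S^{m-1}$. They occupy $\Omega(d^3\tau)$ bits. ∎

## 8. Proof of Theorem 3

We use two further standard results.

- An integer polynomial of degree $m$ and bitsize $b$ has its roots isolated and approximated to $b'$ bits in $\tilde O(m^3+m^2b+mb')$ operations. Rational points separating its real roots can be chosen with total bitsize $\tilde O(m^2+mb)$ [MSW, KS].
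- A zero-dimensional bivariate system of degree $m$ and bitsize $b$ is solved in $\tilde O(m^6+m^5b)$ operations [KS].

Run Theorem 1 and keep the normalized target coordinates. If $A^*$ is constant, both sets are empty. Otherwise let $B$ be its squarefree part, which has constant leading coefficient in $Y$. After clearing denominators, form
$$\Sigma(X)=\operatorname{Res}_Y(B,B_Y)\prod_{(q,R)}\operatorname{Res}_T\bigl(q,\operatorname{disc}_\xi(R_1-Xq')\bigr),$$
where the product runs over both tables and $R=(R_1,R_2)$. This polynomial is nonzero and vanishes at all critical values of the $P_D$. By (7) and Lemma 3, it has degree $O(d^2)$ and bitsize $\tilde O(d^2\sigma)$. Modular evaluation and interpolation compute it within the claimed bound.

Let $I$ be a component of $\mathbb R\setminus\{\Sigma=0\}$. Over $I$, the real curve $B=0$ is a union of disjoint graphs. These are our arcs.

Each real $P_D:\mathbb R\to\mathbb R$ is proper and has no critical value in $I$, so it is a trivial covering over $I$, possibly empty. Each sheet is mapped by $\gamma_D$ onto one whole arc. Hence every arc is contained in $J_{\mathbb R}$ or disjoint from it. Only finitely many parameter values are omitted, and $J_{\mathbb R}$ is closed, so it is the closure of the arcs it contains.

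Choose one rational $X_0$ in each $I$. There are $O(d^2)$ samples, with total bitsize $\tilde O(d^4\sigma)$. For a sample of bitsize $b$, solve the systems
$$q(T)=0,\qquad R_1(T,\xi)=X_0q'(T).$$
Their degrees sum to $O(d)$, so this costs $\tilde O(d^5(d\sigma+b))$. For each real solution, mark the arc with ordinate $R_2/q'$.

It remains to identify that ordinate among the roots of $B(X_0,Y)$. These roots have separation at least $2^{-\tilde O(d^2(\sigma+b))}$. The solutions have absolute value at most $2^{\tilde O(d(d\sigma+b))}$, and $|q'|\ge2^{-\tilde O(d^2\sigma)}$ at the roots of $q$. Thus $\tilde O(d^2(d\sigma+b))$ bits of precision suffice. The coordinates of the solutions are roots of resultants of degree $O(d^2)$, so refining them and evaluating $R_2/q'$ stays within the cost of solving.

Summing over the samples gives $\tilde O(d^9\sigma)=\tilde O(d^{10}+d^9\tau)$. ∎

## References

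- [BDFP] J. Böhm, W. Decker, C. Fieker, G. Pfister, *The use of bad primes in rational reconstruction*, arXiv:1207.1651.
- [C] Nguyen Van Chau, *A note on singularity and non-proper value set of polynomial maps of $\mathbb C^2$*, arXiv:0710.5212.
- [D] D. Duval, *Rational Puiseux expansions*, Compositio Math. 70 (1989).
- [DR] B. Dwork, P. Robba, *On natural radii of $p$-adic convergence*, Trans. Amer. Math. Soc. 256 (1979).
- [E] B. El Hilany, *Describing the Jelonek set of polynomial maps via Newton polytopes*, arXiv:1909.07016.
- [ET] B. El Hilany, E. Tsigaridas, *Computing the non-properness set of real polynomial maps in the plane*, arXiv:2101.05245.
- [GS] J. von zur Gathen, V. Shoup, *Computing Frobenius maps and factoring polynomials*, Comput. Complexity 2 (1992).
- [J1] Z. Jelonek, *The set of points at which a polynomial map is not proper*, Ann. Polon. Math. 58 (1993).
- [J2] Z. Jelonek, *Note about the set $S_f$ for a polynomial mapping $f:\mathbb C^2\to\mathbb C^2$*, Bull. Polish Acad. Sci. Math. 49 (2001).
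- [J3] Z. Jelonek, *Geometry of real polynomial mappings*, Math. Z. 239 (2002).
- [KS] A. Kobel, M. Sagraloff, *On the complexity of computing with planar algebraic curves*, J. Complexity 31 (2015).
- [KU] K. Kedlaya, C. Umans, *Fast polynomial factorization and modular composition*, SIAM J. Comput. 40 (2011).
- [MSW] K. Mehlhorn, M. Sagraloff, P. Wang, *From approximate factorization to root isolation with application to cylindrical algebraic decomposition*, J. Symbolic Comput. 66 (2015).
- [NR] C. A. Neff, J. Reif, *An efficient algorithm for the complex roots problem*, J. Complexity 12 (1996).
- [NRS] V. Neiger, J. Rosenkilde, É. Schost, *Fast computation of the roots of polynomials over the ring of power series*, arXiv:1705.10658.
- [Pe] R. Peretz, *The variety of the asymptotic values of a real polynomial étale map*, J. Pure Appl. Algebra 106 (1996).
- [PR] A. Poteaux, M. Rybowicz, *Good reduction of Puiseux series and applications*, J. Symbolic Comput. 47 (2012).
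- [PS] A. Poteaux, É. Schost, *On the complexity of computing with zero-dimensional triangular sets*, J. Symbolic Comput. 50 (2013); arXiv:1109.4323.
- [PW] A. Poteaux, M. Weimann, *Computing Puiseux series: a fast divide and conquer algorithm*, arXiv:1708.09067.
- [R] F. Rouillier, *Solving zero-dimensional systems through the rational univariate representation*, Appl. Algebra Engrg. Comm. Comput. 9 (1999).
- [SGA1] A. Grothendieck, M. Raynaud, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224 (1971).
- [V] A. Valette-Stasica, *Asymptotic values of polynomial mappings of the real plane*, Topology Appl. 154 (2007).
- [Y] C. K. Yap, *Fast unimodular reduction: planar integer lattices*, FOCS 1992.
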